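# Identifying cyclic bubble-like subgraphs in linear time via cacti and dominator trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sites of variation in a bidirected pangenome graph are modelled by subgraphs that attach to the rest of the graph at two vertex-sides. Sena et al. (2026) showed that all *snarls* and all *ultrabubbles* can be identified in linear time. Ultrabubbles guarantee that every vertex lies on a walk between the two ends, but they must be acyclic. Snarls allow cycles but give no such guarantee. Sena et al. left open the case of *bibubbles*, which give the guarantee and allow cycles and inversions.

We remove the acyclicity requirement. In linear time we compute a representation, of size linear in the number of vertices, of all snarls and of those in which every vertex lies on an end-to-end walk. It also decides this property in constant time for any pair of vertex-sides, minimal or not. From it we list all bibubbles in linear time, where minimality means that no interior vertex forms such a subgraph with one of the ends.

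The minimality clause published with bibubbles also lets pairs that are not bubble-like disqualify a candidate. We show that testing that clause for a single pair is as hard as the Hitting Set problem, and we give a randomized $O(n(n+m))$-time algorithm for it on graphs with $n$ vertices and $m$ edges.

## 1 Introduction

### 1.1 Background and motivation

A pangenome graph stores many genomes as walks in one bidirected graph. A site at which the genomes differ appears as a subgraph that can be entered only through two vertex-sides. The walks from one of them to the other are the possible alleles.

Paten et al. [14] formalized sites as *snarls* and *ultrabubbles*. A snarl only has to be separable from the rest of the graph and minimal, so it may contain vertices that no allele uses. An ultrabubble is an acyclic snarl without dead ends. Each of its vertices is used by an allele, but acyclicity excludes duplications and inversions.

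We study the property that lies between the two. A separable pair is *contiguous* if each of its vertices lies on a walk between its ends. This property underlies the *generalized bibubbles* of Li, Marin and Farhat [12]. A similar requirement appears in the definition of *panbubbles* [4], from which we borrow the name.

### 1.2 Existing bubble-finding algorithms

Let the input have $n$ vertices and $m$ edges. Sena et al. [16] use SPQR trees to compute, in $O(n+m)$ time, all ultrabubbles and an $O(n)$-size representation of the possibly quadratically many snarls. They name bibubbles and panbubbles as notions for which no linear-time algorithm is known. Later work finds ultrabubbles through the double cover [15] or through a rooted search tree [18]. These algorithms also concern acyclic subgraphs only.

For bibubbles, Li et al. [12] describe an exact $O(n^2(n+m))$-time algorithm. Their faster method filters candidates by cycle equivalence [11] and searches only up to a fixed bubble size.

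### 1.3 Contributions

We strengthen the snarl representation of [16] so that it also identifies all contiguous pairs, within the same time and space (Theorem 1). Since ultrabubbles are the acyclic contiguous snarls, this extends linear-time identification from acyclic sites to sites with arbitrary cycles. We then list all bibubbles in linear time (Theorem 2).

Our definition of bibubble changes one clause of [12]. A pair that disqualifies a candidate from being minimal must itself be contiguous, as in the analogous clause for superbubbles [13]. Theorem 3 treats the unchanged clause, for which we do not obtain linear time. Section 5.1 gives the exact comparison. We make no claim about panbubbles, whose definition differs.

Several tools are taken from earlier work:

- The net graph is from [12], and the description of snarls by a cactus is from [14].
- Bottom-up summaries of nested snarls are used for distances in [6].
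- Choosing a root outside all bubbles is an idea of [8].
- Dominator trees from a fixed root are used to handle single failures in [10].

The new parts are a three-valued labelling that characterizes contiguity, and its computation for snarls that share an end or contain the root.

### 1.4 Organization of the paper

Section 2 fixes notation and Section 3 outlines the results. Section 4 treats contiguous pairs and Section 5 treats bibubbles.

## 2 Preliminaries

We work on a word RAM. Components can be processed separately, so the input $G=(V,E)$ is assumed connected.

### 2.1 Bidirected graphs and double covers

Each vertex $v$ has two *sides*, $v{+}$ and $v{-}$. For a side $x$, we write $v(x)$ for its vertex and $\hat x$ for the opposite side. An edge is an unordered pair of sides, and loops are allowed.

The *double cover* $D$ is the digraph on the sides in which an edge $\{x,y\}$ gives the arcs $x\to\hat y$ and $y\to\hat x$. Bidirected walks of $G$ correspond to walks of $D$, and "walk" will always mean the latter. Reversing a walk from $x$ to $y$ and replacing each side by its opposite gives its *mirror*, a walk from $\hat y$ to $\hat x$.

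### 2.2 Net graphs and regions

Merge any two sides that form an edge of $G$, and let $[x]$ be the resulting class of $x$. The *net graph* $N$ is the undirected multigraph whose *nodes* are these classes, and in which each $v\in V$ is an edge joining $[v{+}]$ and $[v{-}]$. An arc $x\to y$ of $D$ *lies at* the node $[x]=[\hat y]$.

A *region* is a connected set $Z$ of nodes with exactly one or two edges of $N$ leaving it. A side $x$ is

- an *entry* of $Z$ if $[x]\in Z$ and $[\hat x]\notin Z$;
- an *exit* if $\hat x$ is an entry;
- *inner* if $[x],[\hat x]\in Z$.

The *interior* $I(Z)$ consists of the vertices whose sides are inner. We write $x\Rightarrow_Z y$ if there is a walk from $x$ to $y$, possibly of length zero, whose arcs all lie in $Z$. We omit $Z$ when it is clear. The next observation follows by tracing a walk backwards.

**Observation 1.** *An arc lies in $Z$ iff its tail is an entry or inner, and also iff its head is an exit or inner. Suppose a walk ends at an exit or inner side and starts at a side that is neither. Then it visits an entry, and its part after the last such visit lies in $Z$.*

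A pair $\{a,b\}$ of sides of distinct vertices is *separable* if it is the set of entries of a region, denoted $Z(a,b)$. This restates the definition in [14, 16], and we identify the pair with its region. It is a *snarl* if no side $z$ of an interior vertex makes both $\{a,z\}$ and $\{\hat z,b\}$ separable.

### 2.3 Cacti and chains

Identify any two nodes of $N$ that are joined by three edge-disjoint paths. The result $C$ is a *cactus*, meaning that each edge lies on at most one cycle, and it can be built in linear time [17]. A node set with at most two leaving edges is a union of identified classes, so $N$ and $C$ have the same regions. By a *cycle* of $C$ we mean one with at least two edges.

Deleting the $\ell$ edges of a cycle leaves $\ell$ regions, which we call *cycle snarls*.

The 2-edge-connected components of $N$, joined by the bridges, form the *bridge tree*. For such a component $K$, let $T_K$ be the set of sides $c$ such that $[c]\in K$ and $v(c)$ is a bridge. Let $H_c$ be the region whose only entry is $\hat c$. Any two sides $a,b\in T_K$ form a *bridge snarl*, with region $K\cup\bigcup_{c\in T_K\setminus\{a,b\}}H_c$.

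A *chain* is a sequence $\{a_1,b_1\},\dots,\{a_k,b_k\}$ of cycle or bridge snarls, called its *links*, such that $a_{i+1}=\hat b_i$ and the vertices $v(a_1),v(b_1),\dots,v(b_k)$ are distinct.

**Lemma 2 (Snarls and chains, cf. [14]).** *A pair $\{a,b\}$ is separable iff some chain has $a_1=a$ and $b_k=b$. This chain is unique, and its links partition $Z(a,b)$. The pair is a snarl iff $k=1$.*

*Proof.* A cycle crosses the boundary of a region an even number of times. So for a separable pair, $v(a)$ and $v(b)$ lie on one cycle or are both bridges. In the first case $Z(a,b)$ is a union of consecutive cycle snarls. In the second case it has one link for each component on the bridge-tree path between them. Conversely, every chain follows part of a cycle or a path of the bridge tree.

If $k\ge2$, then $z=b_1$ violates minimality. If $k=1$, a violating vertex would lie on the same cycle or be a bridge separating $v(a)$ from $v(b)$, and no interior vertex does so. ∎

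### 2.4 Dominator trees

In a digraph with a root, $x$ *dominates* a reachable $y$ if every walk from the root to $y$ visits $x$. This is the ancestor relation of a tree, which can be computed in linear time [2, 5]. After linear preprocessing, a tree supports ancestor, lowest common ancestor and level ancestor queries in constant time [3, 9].

In a dominator tree on sides, let $\lambda(v)$ be the lowest common ancestor of the reachable sides of $v$. Then $x$ dominates all of them iff $\lambda(v)$ is in the subtree of $x$.

## 3 Overview of our results and techniques

### 3.1 Bubble-like subgraphs

**Definition 1.** A separable pair $\{a,b\}$ is *contiguous* if $a\Rightarrow\hat b$ and every interior vertex has a side $z$ with $a\Rightarrow z\Rightarrow\hat b$.

**Definition 2.** A *bibubble* is a contiguous pair $\{a,b\}$ with nonempty interior such that no side $z$ of an interior vertex makes $\{a,z\}$ or $\{b,z\}$ contiguous.

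Bibubbles cannot be found by filtering snarls. Take the edges
$$\{s{+},w{-}\},\ \{w{+},t{-}\},\ \{w{+},p{+}\},\ \{w{+},p{-}\},\ \{w{-},q{+}\},\ \{w{-},q{-}\}.$$
Neither of the snarls $\{s{+},w{-}\}$ and $\{w{+},t{-}\}$ is contiguous. Yet the walk $s{+},w{+},p{+},w{-},q{+},w{+},t{+}$ shows that $\{s{+},t{-}\}$ is a bibubble. Each link supplies the turn that the other one needs.

### 3.2 Contiguous pairs

For each direction through a snarl, we record whether the walks from the entry miss a vertex and, if they do not, whether they can turn back. Along a chain, only the last link that misses or turns matters.

Computing these states raises two difficulties. First, there may be quadratically many bridge snarls, but we show that the state depends only on the far end. Second, a bottom-up pass over the cactus does not handle snarls that contain the root. Such snarls turn out to be trivial or irrelevant unless $D$ is strongly connected, and in that case two dominator trees handle all of them.

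**Theorem 1.** *Given a bidirected graph, the following can be computed in $O(n+m)$ time and stored in $O(n)$ space:*

1. *sets of sides and explicit pairs, such that the snarls are exactly the explicit pairs and the two-element subsets of the sets;*
2. *a representation of the same form of all contiguous snarls;*
3. *a data structure that decides in constant time whether any two given sides form a contiguous pair.*

Item 1 is the snarl theorem of [16]. Items 2 and 3 are new.

### 3.3 Bibubbles

The states reduce minimality to a reachability question in an auxiliary digraph of size $O(n)$.

**Theorem 2.** *A bidirected graph has at most $n$ bibubbles, and they can be listed in $O(n+m)$ time.*

Section 5.1 states conditions (i)–(iii) of Li et al. For their minimality condition (iii) we prove the following.

**Theorem 3.** *(a) Given set families $\mathcal A,\mathcal B$, one can construct in linear time a bidirected graph and a pair satisfying (i) and (ii), such that the pair violates (iii) iff some set of $\mathcal A$ intersects every set of $\mathcal B$.*

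*(b) All pairs satisfying (i)–(iii) can be listed in $O(n(n+m))$ time, with error probability at most $1/n$.*

The problem in (a) is Hitting Set, which was conjectured in [1] to have no truly subquadratic algorithm. Several related hypotheses were recently announced to be false (see [7]), so we state only the reduction. Theorems 1 and 2 use no hypothesis.

## 4 Contiguous pairs

### 4.1 Setup

A region is *accessible* if each of its inner sides and exits is reached, within the region, from an entry. An entry $a$ *sees* a vertex if $a\Rightarrow z$ for one of its sides $z$. It *turns* if $a\Rightarrow\hat a$.

We use the following fact several times.

> $(*)$ If both sides of $v$ are reached from $\{a,b\}$, and both $a$ and $b$ see $v$, then $a\Rightarrow z\Rightarrow\hat b$ for some side $z$ of $v$.

Indeed, take a side $z$ with $a\Rightarrow z$. If $b\Rightarrow\hat z$, we mirror that walk. Otherwise $b\Rightarrow z$ and $a\Rightarrow\hat z$, so $\hat z$ works.

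**Lemma 3 (Accessible regions).**

*(a) If $\{a,b\}$ is accessible, then $a\Rightarrow\hat b$ and $b\Rightarrow\hat a$.*

*(b) A separable pair is contiguous iff it is accessible and each entry sees all interior vertices.*

*(c) A region contained in an accessible region is accessible. If $D$ is strongly connected, every region is accessible.*

*Proof.* (a) The two claims are mirrors, so suppose both fail. Let $v$ be $v(a)$, $v(b)$ or an interior vertex. Both sides of $v$ are reached from entries. By the argument for $(*)$, exactly one entry sees $v$; colour $v$ with that entry. An edge $\{p,q\}$ with $[p]\in Z(a,b)$ gives the arc $p\to\hat q$, so $v(p)$ and $v(q)$ have the same colour. As the region is connected, $v(a)$ and $v(b)$ have the same colour. But their colours are $a$ and $b$, a contradiction.

(b) $(\Rightarrow)$ Use the walks of Definition 1 and their mirrors. $(\Leftarrow)$ Use (a) and $(*)$.

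(c) Let $Z'\subseteq Z$. An inner side or exit of $Z'$ is also an inner side or exit of $Z$, so it is reached from an entry of $Z$. That entry is neither inner nor an exit in $Z'$, so Observation 1 applies. If $D$ is strongly connected, apply Observation 1 to a walk from any entry. ∎

For an accessible pair, define the *state*
$$\sigma(a,b)=\begin{cases}\mathsf{Miss},&\text{if $a$ does not see some interior vertex,}\\ \mathsf{Turn},&\text{otherwise, if $a$ turns,}\\ \mathsf{Plain},&\text{otherwise.}\end{cases}$$
If $\sigma(a,b)=\mathsf{Miss}$, then $b$ reaches both sides of the missed vertex, so $b$ turns. Hence
$$\sigma(a,b)=\mathsf{Miss}\ \text{ implies }\ \sigma(b,a)\ne\mathsf{Plain}.\tag{1}$$

### 4.2 Properties of chains

**Lemma 4 (States along a chain).** *A separable pair $\{a,b\}$ is accessible iff all its links are. In that case $\sigma(a,b)$ is the last term other than $\mathsf{Plain}$ in $\sigma(a_1,b_1),\dots,\sigma(a_k,b_k)$, and it is $\mathsf{Plain}$ if there is no such term.*

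*Proof.* If the pair is accessible, so are its links, by Lemma 3(c). If the links are accessible, Lemma 3(a) gives $a\Rightarrow a_i$, $a\Rightarrow\hat b$, $b\Rightarrow b_i$ and $b\Rightarrow\hat a$. So the pair is accessible, and $a$ sees every vertex shared by two links.

We claim that $a\Rightarrow\hat a_i$ iff, for some $j\ge i$, the entry $a_j$ turns within link $j$.

$(\Leftarrow)$ We have $a\Rightarrow a_j\Rightarrow\hat a_j=b_{j-1}\Rightarrow\hat a_{j-1}\Rightarrow\dots\Rightarrow\hat a_i$.

$(\Rightarrow)$ Let $\hat a_j$ be the first side of the walk in $\{\hat a_i,\dots,\hat a_k\}$. By Observation 1, the walk arrives there from $a_j$ or $b_j$ within link $j$. It cannot be from $b_j$: for $j<k$ we have $b_j=\hat a_{j+1}$, and $b_k=b$ is not visited at all. This proves the claim.

If all terms are $\mathsf{Plain}$, then $a$ sees everything and does not turn. Otherwise let $j$ be the last index whose term is not $\mathsf{Plain}$.

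If that term is $\mathsf{Turn}$, then $a$ turns and reaches both entries of every earlier link, so it sees their interiors. It sees the interior of each link $i\ge j$ through $a_i$.

If that term is $\mathsf{Miss}$, the claim shows that $a$ does not reach $b_j$. So inside link $j$ it sees only what $a_j$ sees, and it misses a vertex. ∎

The rest of this section constructs the following object.

**Proposition 5 (Labelling).** *In linear time one can compute a family of "live" snarls, and a label $\tau(x)\in\{\mathsf{Miss},\mathsf{Turn},\mathsf{Plain}\}$ for each side of a live snarl, such that:*

- *(L1) A separable pair is contiguous iff all its links are live and neither $\tau(a_1),\dots,\tau(a_k)$ nor $\tau(b_k),\dots,\tau(b_1)$ has $\mathsf{Miss}$ as its first term other than $\mathsf{Plain}$.*
- *(L2) If $\{a,b\}$ is live and $\tau(b)=\mathsf{Plain}$, then $\tau(a)\ne\mathsf{Miss}$ and no other snarl contains $a$ or $b$.*
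- *(L3) Within each $T_K$, the live snarls are no pair, one pair, all pairs containing a fixed side, or all pairs.*

### 4.3 Algorithm - Phase 1: the root

A *source component* is a strongly connected component $S$ of $D$ that no arc enters. Its set of opposites $\hat S$ is a component that no arc leaves. If the two meet, they are equal, and connectivity of $G$ forces $S$ to contain every side. Therefore
$$D\text{ is strongly connected, or }S\cap\hat S=\emptyset\text{ for every source component }S.\tag{2}$$

**Lemma 6 (Choice of the root).** *In linear time we can establish one of the following:*

- *(A) $D$ is strongly connected;*
- *(B) $N$ has no bridge, and every separable pair is contiguous;*
- *(C) a specific node $\rho$ lies in the region of no contiguous pair.*

*Proof.* Suppose (A) fails, and take a source component $S$. If $S$ is a single side $z$ without a loop, then $z$ has no incoming arc. A region containing $\rho=[\hat z]$ has $z$ as an inner side or exit, so it is not accessible. This gives (C).

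Otherwise let $W$ be a closed walk of positive length that visits exactly the sides of $S$. Consider a region $Z$ such that $W$ has an arc in $Z$ and some side of $S$ is not inner. By Observation 1, each maximal run of arcs of $W$ in $Z$ leads from an entry to an exit. By (2), $Z$ has two entries, and we can name them so that $a,\hat b\in S$ and $\hat a,b\notin S$. All runs then lead from $a$ to $\hat b$.

*Every vertex has a side in $S$.* Every region then has an entry or exit in $S$, so the previous paragraph applies to it. Thus no region has a single entry, and $N$ has no bridge. Every interior vertex of a region lies on a run. This gives (B).

*Some vertex has no side in $S$.* Choose an edge $\{p,q\}$ such that $v(p)$ has a side in $S$ and $v(q)$ has none. Put $\rho=[p]=[q]$. The arc of $W$ leaving $p$ or entering $\hat p$ lies at $\rho$.

Suppose a contiguous pair contains $\rho$. The sides of $S$ are not all inner, since otherwise no entry would reach them. So we may assume $\hat b\in S$. The vertex $v(q)$ is $v(a)$, $v(b)$ or interior, so one of its sides reaches $\hat b$. That side belongs to $S$, a contradiction. This gives (C). ∎

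In case (B) we make every snarl live and every label $\mathsf{Plain}$. This satisfies (L1)–(L3), and we stop. In case (A) we fix any vertex $r$ and put $\rho=[r{+}]$.

Root $C$ at $\rho$. On each cycle, the snarl containing $\rho$ is *upper* and the others are *lower*.

### 4.4 Algorithm - Phase 2: bridge snarls

Call $c\in T_K$ *capped* if $H_c$ is accessible.

**Lemma 7 (Capped sides).** *All capped sides can be found in linear time.*

*Proof.* In case (A) all sides are capped. Otherwise choose a side $x$ in each source component and mark the node $[\hat x]$.

Let $H$ have the single entry $h$, and let $Q=\{x:[\hat x]\in H\}$ be its set of inner sides together with its exit. The sides of $Q$ not reached from $h$ form a set that no arc enters. Hence $H$ is inaccessible iff $Q$ contains a source component.

A source component that meets $Q$ without being contained in it would contain both $h$ and $\hat h$, contrary to (2). So $H$ is accessible iff it contains no mark. Subtree counts in the bridge tree decide this for all such $H$. ∎

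**Lemma 8 (States of bridge snarls).** *The accessible snarls within each $T_K$ have the form in (L3). For these snarls $\sigma(a,b)$ depends only on $b$, and it is not $\mathsf{Plain}$ if $|T_K|\ge3$. All this information can be computed in linear time.*

*Proof.* Let $D_K$ be the digraph on the sides of the vertices incident with $K$. It has the arcs lying in $K$, and an arc $\hat c\to c$ for each capped $c\in T_K$. It is closed under mirroring. The total size of these digraphs is $O(n+m)$.

Call $\{a,b\}\subseteq T_K$ a *candidate* if all other sides of $T_K$ are capped. By Lemma 3(c), only candidates can be accessible.

For a candidate, the arc $\hat c\to c$ stands for an excursion into $H_c$, and a walk that reaches $\hat c$ can continue to every inner side of $H_c$. So for each side $z$ of $D_K$, we have $a\Rightarrow z$ iff $a$ reaches $z$ in $D_K-b$. It follows that:

- the candidate is accessible iff every side of $D_K$ is reachable from $a$ or $b$;
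- in that case, $\sigma(a,b)=\mathsf{Miss}$ iff some vertex of $D_K$ has neither side reachable from $a$ in $D_K-b$.

One candidate can thus be evaluated in $O(|D_K|)$ time. If $|T_K|\le2$, or at least two sides are uncapped, there is at most one candidate and we evaluate it directly.

**(Dependence on $b$.)** Let $|T_K|\ge3$, let $\{a,b\}$ be accessible with $\sigma(a,b)\neq\mathsf{Miss}$, and take $c\in T_K\setminus\{a,b\}$. The only arc entering $c$ comes from $\hat c$, so there is a walk from $a$ to $\hat c$ in $D_K-b$. This walk avoids $\hat b$, whose only possible successor is $b$. Its mirror therefore leads from $c$ to $\hat a$ in $D_K-b$.

Joining the two walks by the arc $\hat c\to c$ shows that $\sigma(a,b)=\mathsf{Turn}$. If $\{c,b\}$ is also accessible, then $a$ is capped. So $c$ reaches $a$ in $D_K-b$, and $\sigma(c,b)\ne\mathsf{Miss}$. By symmetry between $a$ and $c$, the state depends only on $b$.

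**(Computation.)** It remains to treat $|T_K|\ge3$ with all sides capped except possibly one. Let $a_0$ be the uncapped side, or any side of $T_K$ if there is none. We claim that all candidates are accessible if $a_0$ reaches all of $D_K$, and that none is accessible otherwise.

If $\{a,b\}$ is accessible and $b$ is capped, then $a\Rightarrow\hat b\to b$, so $a$ reaches all of $D_K$. This proves the claim when $a_0$ is uncapped, because the candidates are then the pairs containing $a_0$.

Now let all sides be capped. If some $a\in T_K$ reaches all of $D_K$, then by mirroring every side reaches $\hat a$, and hence $a$. So $D_K$ is strongly connected, and the claim again follows.

When the candidates are accessible, compute the dominator tree of $D_K$ from $a_0$. For $b\ne a_0$, the state $\sigma(a_0,b)$ is $\mathsf{Miss}$ if some $\lambda(v)$ is in the subtree of $b$, and $\mathsf{Turn}$ otherwise. One further search gives the state $\sigma(\cdot,a_0)$. ∎

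### 4.5 Algorithm - Phase 3: lower snarls

**Lemma 9 (States of lower snarls).** *In linear time we can find the accessible lower snarls and both states of each.*

*Proof.* A lower snarl consists of a node of $C$ and everything below it, so any two are nested or disjoint. We process them bottom-up. For each entry of an accessible one, we record whether it turns and whether it sees the whole interior.

Let $Z=Z(a,b)$, and let $Z_1,\dots,Z_p$ be the maximal lower snarls properly inside it. If some $Z_i$ is inaccessible, so is $Z$.

Otherwise build a digraph $D_Z$ on the sides of $v(a)$, of $v(b)$, and of the vertices in $I(Z)\setminus\bigcup_iI(Z_i)$. It has the arcs lying in $Z\setminus\bigcup_iZ_i$. For each $Z_i$ with entries $x,y$, it also has the arcs $x\to\hat y$ and $y\to\hat x$, and an arc from each turning entry to its opposite.

By Observation 1 and Lemma 3(a), reachability in $D_Z$ agrees with $\Rightarrow_Z$. Thus $Z$ is accessible iff $a$ and $b$ together reach all of $D_Z$, and $a$ turns iff it reaches $\hat a$. If $Z$ is accessible, $a$ sees all of $I(Z)$ iff both of the following hold:

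- $a$ reaches a side of every vertex of $D_Z$;
- for each $i$, it reaches both entries of $Z_i$, or it reaches an entry that sees all of $I(Z_i)$.

So two searches suffice. Each arc of $D$ occurs in at most one $D_Z$, each vertex occurs in at most three, and each lower snarl contributes at most four extra arcs. The total time is linear. ∎

### 4.6 Algorithm - Phase 4: upper snarls

In case (C), no upper snarl is a link of a contiguous pair, so we discard them all. In case (A) they are all accessible, and we use the next lemma.

**Lemma 10 (States of upper snarls).** *Let $D$ be strongly connected. In linear total time we can, for each upper snarl, either compute both its states or establish that it is a link of no contiguous pair.*

*Proof.* The vertex $r$ lies on at most one cycle, and we evaluate the upper snarl of that cycle by direct search. Every other upper snarl $P=Z(a,b)$ has $r$ in its interior. By Observation 1, for an inner side or exit $z$,
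$$a\Rightarrow_P z\quad\text{iff}\quad a\text{ reaches }z\text{ in }D-b.\tag{3}$$

Compute the dominator trees of $D$ from $r{+}$ and from $r{-}$, and let $s$ be a side of $r$. Then $s$ reaches $a$ in $D-b$ iff $b$ does not dominate $a$ from $s$. By mirroring, $a$ reaches $s$ in $D-b$ iff $\hat b$ does not dominate $\hat a$ from $\hat s$. So the following cases can be distinguished in constant time. We describe $\sigma(a,b)$; the other state is symmetric.

*Case 1: $a$ reaches neither side of $r$ in $D-b$.* Then $\sigma(a,b)=\mathsf{Miss}$.

*Case 2: some side $s$ of $r$ and $a$ reach each other in $D-b$.* By (3), $a\Rightarrow_Pz$ iff $b$ does not dominate $z$ from $s$. This decides whether $a$ turns. Moreover, $\sigma(a,b)=\mathsf{Miss}$ iff some $v\in I(P)$ has $\lambda(v)$ in the subtree of $b$.

To test the latter, number the edges of $C$, which are the vertices of $G$, in a preorder of the rooted block-cut tree of $C$. The set $V\setminus I(P)$ consists of the cycle of $P$ and all edges below it, so it is an interval. For each subtree of either dominator tree, store the least and greatest number of a vertex $v$ with $\lambda(v)$ in that subtree. The state is $\mathsf{Miss}$ iff one of the two numbers stored at $b$ falls outside the interval.

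*Case 3: otherwise.* We show that $P$ is a link of no contiguous pair.

The complement $Y$ of $P$ is an accessible region with entries $\hat a,\hat b$ and exits $a,b$. A walk in $Y$ that ends at $a$ avoids $b$. In particular, this holds for the walk $\hat b\Rightarrow_Ya$ given by Lemma 3(a).

We know that $a$ sees $r$. If $b$ also saw $r$, then $(*)$ would give $a\Rightarrow_Ps\Rightarrow_P\hat b\Rightarrow_Ya$ for some side $s$ of $r$, which is Case 2. So $\sigma(b,a)=\mathsf{Miss}$, and $a$ reaches both sides of $r$. Mirroring one of these walks gives $a\Rightarrow_Ps\Rightarrow_P\hat a$.

Suppose $P$ is a link of a contiguous pair. Orient its chain so that $P$ is the link with $a_i=b$ and $b_i=a$. By Lemma 4, some later link has state $\mathsf{Turn}$. Going forward to that link, turning, and coming back gives $\hat a\Rightarrow_Ya$. This closes a walk through $a$ and $s$ in $D-b$, which is Case 2 again, a contradiction. ∎

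### 4.7 Correctness and running time

*Proof of Proposition 5.* Case (B) was settled in Phase 1. Otherwise, declare live the accessible bridge snarls, the accessible lower snarls, and the upper snarls whose states were computed in Phase 4. For each live $\{a,b\}$, put $\tau(b)=\sigma(a,b)$ and $\tau(a)=\sigma(b,a)$. The labels are well defined by Lemma 8, and because a side of a cycle edge lies in only one snarl.

Every live snarl is accessible, and every link of a contiguous pair is live. So (L1) follows from Lemmas 3(b) and 4. Property (L2) follows from (1) and Lemma 8, and (L3) from Lemma 8. Each phase takes linear time. ∎

*Proof of Theorem 1.* **(Item 1.)** Output the sets $T_K$ and the cycle snarls. Each side occurs at most once.

**(Item 2.)** By (L1), a snarl is contiguous iff it is live and neither of its labels is $\mathsf{Miss}$. If all pairs of $T_K$ are live, output the set of its sides not labelled $\mathsf{Miss}$. By (L3) there are $O(n)$ other live snarls, and we test them one by one.

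**(Item 3.)** Define $h(a)$ as follows:

- $h(a)=0$ if $\tau(a)=\mathsf{Miss}$;
- $h(a)=\infty$ if $a$ is labelled $\mathsf{Turn}$ or is unlabelled;
- $h(a)=1+h(\hat b)$ if $\tau(a)=\mathsf{Plain}$, where $\{a,b\}$ is the unique snarl containing $a$.

If the recursion is circular, the value is $\infty$. All values are found in $O(n)$ time. By (L1), a pair $\{a,b\}$ is contiguous iff it has a chain, all $k$ links of the chain are live, and $k\le\min\{h(a),h(b)\}$.

For a cycle, store each side's position and direction, and prefix counts of the non-live links. These give the existence, length and liveness of a chain in constant time.

For bridges, root the bridge tree. Ancestor tests decide whether $a$ and $b$ face each other, and a lowest common ancestor query gives $k$. All links but at most one join the parent bridge of a component to a child bridge. We count the non-live ones among these by sums along root paths. The remaining link is found by two level ancestor queries and tested using (L3). ∎

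## 5 Bibubbles

### 5.1 Setup

Let $U(a,b)$ be the set of vertices that have a side reachable from $a$ by a walk of positive length avoiding $\hat a$ and $\hat b$. In this notation, and for $v(a)\ne v(b)$, Li et al. [12, §2.6] require:

- (i) $U(a,b)=U(b,a)\ne\emptyset$, and this set contains neither $v(a)$ nor $v(b)$;
- (ii) each vertex of $U(a,b)$ has a side on some walk from $a$ to $\hat b$;
- (iii) no side $z$ of a vertex in $U(a,b)$ satisfies $U(a,z)=U(z,a)$ or $U(b,z)=U(z,b)$.

The exclusion of the ends in (i) comes from the discussion following their definition. We count a return to $a$ as reaching $v(a)$. With this convention bibubbles are separable, a property that Li et al. state and that their algorithm relies on.

**Proposition 11 (Equivalence of definitions).** *A pair satisfies (i) and (ii) iff it is contiguous with nonempty interior. Its interior is then $U(a,b)$.*

*Proof.* $(\Leftarrow)$ For a separable pair, $U(a,b)$ is the set of interior vertices seen by $a$, by Observation 1. Both conditions follow.

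$(\Rightarrow)$ Let $R$ be the set of sides reachable from $a$ or $b$ by a walk of positive length avoiding $\hat a$ and $\hat b$. By (i), $a,b\notin R$.

Let $z\in R$. By (ii) and mirroring, $z$ reaches $\hat a$ or $\hat b$. Stop this walk at its first visit to either. Its earlier sides are in $R$, so its mirror shows that $\hat z\in R$. Thus $R$ consists of both sides of every vertex in $U(a,b)$.

Let $\{p,q\}$ be an edge with $p\in R\cup\{a,b\}$. The arc $p\to\hat q$ gives $\hat q\in R\cup\{\hat a,\hat b\}$, and so $q\in R\cup\{a,b\}$. Hence $R\cup\{a,b\}$ is a union of nodes, and the only edges of $N$ leaving these nodes are $v(a)$ and $v(b)$. By (i) and $(*)$, each vertex of $U(a,b)$ lies on a walk from $a$ to $\hat b$ within these nodes. So they form a region, and the pair is contiguous. ∎

Definition 2 therefore differs from (i)–(iii) only in that the witness $\{a,z\}$ or $\{b,z\}$ must be contiguous. A contiguous witness satisfies the equality in (iii). So every pair satisfying (i)–(iii) is a bibubble in our sense.

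### 5.2 The bibubble finding algorithm

Call $b$ a *partner* of $a$ if $\{a,b\}$ is contiguous. It is a *first partner* if no proper prefix of the chain from $a$ to $b$ gives a contiguous pair. Let $M(a)$ be the set of first partners of $a$.

**Lemma 12 (Bibubbles and first partners).** *A pair $\{a,b\}$ is a bibubble iff $M(a)=\{b\}$, $M(b)=\{a\}$ and its interior is nonempty.*

*Proof.* Let $b$ and $z$ be partners of $a$. The vertex $v(z)$ is not interior to $\{a,b\}$ exactly when the chain from $a$ to $z$ begins with the chain from $a$ to $b$. On a cycle, this holds because the chains from $a$ are prefixes of one another. In the bridge tree, it holds because $v(z)$ is non-interior exactly when it is $v(b)$ or lies beyond it.

So $a$ has no interior partner iff the chains to all its partners begin with the chain to $b$, that is, iff $M(a)=\{b\}$. The same holds with $a$ and $b$ exchanged. ∎

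*Proof of Theorem 2.* By Lemma 12, each of the $2n$ sides belongs to at most one bibubble, so there are at most $n$ bibubbles.

**(Correctness.)** We determine $M(a)$ by cases, using (L1).

1. If $a$ is unlabelled or $\tau(a)=\mathsf{Miss}$, then $M(a)=\emptyset$.
2. Suppose $a$ lies in a live snarl $\{a,b\}$ one of whose labels is $\mathsf{Plain}$. By (L2), this snarl is contiguous and begins every chain from $a$. So $M(a)=\{b\}$.
3. Otherwise $\tau(a)=\mathsf{Turn}$, and $\tau(b_1)\ne\mathsf{Plain}$ for every live first link. A chain of live links then ends in a first partner iff $\tau(b_k)=\mathsf{Turn}$ and $\tau(b_j)\ne\mathsf{Turn}$ for all $j<k$.

For the third case, build an auxiliary digraph with two nodes $x_{\rm in},x_{\rm out}$ for each side $x$. Each live snarl $\{x,y\}$ gives the arcs $x_{\rm in}\to y_{\rm out}$ and $y_{\rm in}\to x_{\rm out}$. If $\tau(y)=\mathsf{Turn}$, call $y_{\rm out}$ a *target*. Otherwise add the arc $y_{\rm out}\to\hat y_{\rm in}$.

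In the bridge tree, walks of this digraph never backtrack, so they spell chains. On a cycle, the walk from $a_{\rm in}$ is unique and meets at most one target. It fails to spell a chain only if it goes all the way around and ends at $\hat a_{\rm out}$. Hence $M(a)$ is the set of sides $b\ne\hat a$ such that $b_{\rm out}$ is a target reachable from $a_{\rm in}$.

**(Running time.)** Suppose all pairs in $T_K=\{x^1,\dots,x^t\}$ are live. Replace their arcs by two paths of new nodes, $p_t\to\dots\to p_1$ and $q_1\to\dots\to q_t$. Add arcs from $p_j$ and $q_j$ to $x^j_{\rm out}$, and from $x^j_{\rm in}$ to $p_{j-1}$ and $q_{j+1}$ where these exist. This preserves reachability, and by (L3) the digraph now has size $O(n)$.

Propagate the names of the targets backwards along arcs, letting each node accept at most two distinct names. Each arc is used at most twice, and each node learns whether it reaches no target, exactly one, or several. This identifies all singleton sets $M(a)$.

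Finally, a separable pair has empty interior iff $[a]=\{a,b\}$. So Lemma 12 can be applied in constant time per side. ∎

### 5.3 Hardness of unrestricted minimality

*Proof of Theorem 3(a).* We may assume that $\mathcal A$ is nonempty and has no empty set, that $|\mathcal B|\ge2$ (repeating a set if needed), and that every element occurs in a set of $\mathcal A$.

Build an acyclic digraph $F$ with vertices $s,t,g$, one vertex for each element $c$, and one for each $A\in\mathcal A$ and each $B\in\mathcal B$. Its arcs are
$$s\to g\to t,\qquad s\to B\to t,\qquad g\to c,\qquad A\to t,\qquad B\to c\ \ (c\in B),\qquad c\to A\ \ (c\in A).$$
Encode each arc $u\to v$ as the edge $\{u{+},v{-}\}$, and add the edge $\{A{-},g{-}\}$ for every $A$.

The double cover consists of a positive copy of $F$, a reversed negative copy, and the arcs $A{-}\to g{+}$ and $g{-}\to A{+}$. It is acyclic, and no arc leads from a positive side to a negative one.

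Let $a=s{+}$ and $b=t{-}$. Every vertex lies on an $s$–$t$ path of $F$, so (i) and (ii) hold with $U(a,b)=V\setminus\{s,t\}$. We examine the possible witnesses in (iii), for $v\ne s,t$.

- The pairs $\{a,v{+}\}$ and $\{b,v{-}\}$ are not witnesses. The vertex $v$ belongs to $U(a,v{+})$ and to $U(b,v{-})$. By acyclicity it belongs to neither $U(v{+},a)$ nor $U(v{-},b)$.
- The pair $\{b,v{+}\}$ is not a witness. The set $U(b,v{+})$ contains $\mathcal B\setminus\{v\}\ne\emptyset$, whereas $U(v{+},b)$ contains no member of $\mathcal B$.
- Suppose $\{a,v{-}\}$ is a witness. The set $U(a,v{-})$ contains $\mathcal B\setminus\{v\}$, while $B\in U(v{-},a)$ only if $F$ has a nontrivial path from $B$ to $v$. So $v$ is an element lying in every $B$, or a set of $\mathcal A$ meeting every $B$. In both cases some set of $\mathcal A$ meets every $B$.

Conversely, suppose $A$ meets every $B$. Then $A{-}$ reaches every $B{-}$. Through $g{+}$ it also reaches every element, every other set of $\mathcal A$, and $t$. Thus $U(A{-},a)=V\setminus\{s,A\}=U(a,A{-})$, and (iii) fails. ∎

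*Proof of Theorem 3(b).* By Section 5.1, it suffices to test (iii) for the at most $n$ pairs listed by Theorem 2. Give each vertex an independent random string of $\lceil3\log_2n\rceil+2$ bits. The *fingerprint* of a vertex set is the XOR of its strings.

Fix a side $x$. Delete $\hat x$ from $D$, add a new root with arcs to the remaining out-neighbours of $x$, and compute the dominator tree. Then $v\in U(x,z)$ iff $v$ has a reachable side and $\lambda(v)$ is not in the subtree of $\hat z$. So subtree sums give the fingerprints of $U(x,z)$ for all $z$ in $O(n+m)$ time.

Do this for every side $x$, and compute the interior of each candidate by one search. Condition (iii) then amounts to at most $4n^2$ comparisons of fingerprints. Each errs with probability at most $1/(4n^3)$, and the union bound completes the proof. ∎
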